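\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Tbb}{\mathbb{T}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\cf}{\mathfrak{c}}
\newcommand{\ef}{\mathfrak{e}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\sfr}{\mathfrak{s}}
\newcommand{\uf}{\mathfrak{u}}
\newcommand{\id}{\mathrm{id}}
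\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Analyticity of smooth conjugacies]{Analyticity of smooth conjugacies to partially hyperbolic affine maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Real-analytic regularity of transfer functions and conjugacies of Anosov systems was studied by de la Llave.
We treat partially hyperbolic affine maps, whose center direction is neither contracted nor expanded.
We prove that a smooth conjugacy between a real-analytic diffeomorphism and an exponentially mixing affine map of a compact homogeneous space is real-analytic, provided that the linear part is semisimple on the center.
For ergodic toral automorphisms we also allow Jordan blocks of size two on the center, and we show that the analytic Liv\v{s}ic theorem holds exactly when the center has no larger block.
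\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{Background}
Let $T$ be an analytic diffeomorphism of a compact analytic manifold $X$.
There are two basic regularity questions about $T$.
\begin{enumerate}[label=(Q\arabic*)]
\item If $u$ is a smooth function and $u\circ T-u$ is analytic, is $u$ analytic?
\item If $h\colon X\to M$ is a smooth diffeomorphism onto an analytic manifold and $h\circ T\circ h^{-1}$ is analytic, is $h$ analytic?
\end{enumerate}
The second question asks whether the smooth dynamical system $(X,T)$ has only one invariant analytic structure.

For Anosov systems, de la Llave \cite{dlL97} answered (Q1) and proved the analyticity of conjugacies in low dimensions; see also \cite{Gog17}.
There one obtains analyticity along stable and unstable leaves from contraction, and then combines the two directions.
At the other extreme, for quasi-periodic motions with Diophantine frequencies, one passes from smooth to analytic regularity by KAM theory, as in \cite{GL08}.

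The standard examples between these two classes are the \textit{partially hyperbolic affine maps}, such as non-hyperbolic ergodic automorphisms of tori and nilmanifolds, and translations on compact quotients of simple Lie groups.
Their smooth theory is well developed.
Veech \cite{Vee86} proved the smooth Liv\v{s}ic theorem for all ergodic toral automorphisms, and Wilkinson \cite{Wil13} studied the cohomological equation for accessible systems.
Kalinin-Sadovskaya-Wang \cite{KSW23,KSW24} improved conjugacies of low regularity to smooth ones for large classes of toral automorphisms.
For perturbations of higher rank abelian actions, smooth conjugacies were constructed by Damjanovi\'c-Katok \cite{DK10,DK11} and Vinhage-Wang \cite{VW19}.

These results stop at $C^\infty$, and to our knowledge (Q2) has remained open for these maps.
The difficulty is the center direction.
It has no contraction, and solving the cohomological equation loses derivatives there.
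Moreover, the linearized conjugacy equation of a single map has infinitely many obstructions, so it has no right inverse with which to run a KAM iteration.

\subsection{Statements of the main results}
Let $X=G/\Lambda$, where $G$ is a connected Lie group and $\Lambda$ is a discrete cocompact subgroup.
An \textit{affine map} of $X$ is a map $T(g\Lambda)=a\alpha(g)\Lambda$, where $a\in G$ and $\alpha$ is an automorphism of $G$ with $\alpha(\Lambda)=\Lambda$.
Its \textit{linear part} is $L=\Ad(a)\circ d\alpha$.
Its \textit{center} $\cf$ is the sum of the generalized eigenspaces of $L$ for the eigenvalues of modulus one.

\begin{theorem}[Corollary \ref{cor:linear}, Theorem \ref{thm:main}]\label{intro:main}
Let $T$ be an exponentially mixing affine map of $X$ such that $L|_{\cf}$ is diagonalizable over $\Cbb$.
Then both \textup{(Q1)} and \textup{(Q2)} have a positive answer for $T$.
\end{theorem}

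The theorem concerns a single map, and it has no smallness, irreducibility or accessibility assumption.
The mixing hypothesis holds for all ergodic automorphisms of nilmanifolds, and for all partially hyperbolic translations on compact quotients of simple Lie groups with finite center.
As one application, we obtain analytic local rigidity for higher rank restrictions of Weyl chamber flows (Corollary \ref{cor:rigidity}).

On tori we also determine the effect of Jordan blocks.
The threshold lies between the sizes two and three.

\begin{theorem}[Corollary \ref{cor:livsic}, Theorem \ref{thm:torus}, Theorem \ref{thm:counter}]\label{intro:torus}
For an ergodic automorphism $A$ of $\Tbb^d$, consider the following conditions.
\begin{enumerate}
\item Every Jordan block of $A$ whose eigenvalue has modulus one is of size at most two.
\item Every analytic function on $\Tbb^d$ with sum zero over each periodic orbit is of the form $u\circ A-u$ with $u$ analytic.
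\item The question \textup{(Q2)} has a positive answer for $A$.
\end{enumerate}
Then \textup{(1)} and \textup{(2)} are equivalent, and they imply \textup{(3)}.
All three are equivalent if the characteristic polynomial of $A$ is not the cube of an irreducible polynomial over $\Qbb$.
\end{theorem}

\begin{remark}
One family of ergodic toral automorphisms is left undecided for (Q2): those whose minimal and characteristic polynomials both equal $P^3$, with $P$ irreducible and having a root of modulus one.
We also do not treat Jordan blocks on the center when $X$ is not a torus.
\end{remark}

We now describe the proofs.
The proof of Theorem \ref{intro:main} rests on three observations.
\begin{itemize}
\item The second derivative of $h$ solves a \textit{linear} cohomological equation with constant coefficients, whose right-hand side is an analytic function of the $1$-jet of $h$. This is the classical transformation law of a connection, and it gains one derivative.
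\item Exponential mixing gives an a priori estimate for such equations which loses less than one derivative.
\item Differentiating $m$ times along the center only twists the equation by an orthogonal matrix. Hence the estimate is uniform in $m$.
\end{itemize}
The method of majorants then gives analytic bounds.

With Jordan blocks the third observation fails, and on tori we argue differently.
Condition (1) provides a norm on the frequencies which is convex along every dual orbit.
It gives a \textit{left} inverse of the linearized equation which preserves the radius of analyticity.
A left inverse is enough, because a smooth solution is known to exist.
We use it to show that an exponential bound on the Fourier coefficients of $h$ up to frequency $R$ extends to frequency $3R/2$, with a summable loss in the exponent.

\subsection{Outline of the paper}
Section 1 proves the uniform estimates for linear cohomological equations.
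Section 2 deduces Theorem \ref{intro:main} and the application to local rigidity.
Section 3 is independent of these and proves Theorem \ref{intro:torus}.
Appendix A recalls why analyticity along the vector fields of a frame implies analyticity.

\subsection{Convention}
\begin{itemize}
\item \textit{Smooth} means $C^\infty$, and \textit{analytic} means real-analytic.
\item Euclidean spaces are finite-dimensional. Their duals and tensor products carry the induced inner products.
\item For formal power series in $t$ we write $F\ll F'$ for the coefficientwise inequality, and $[t^m]F$ for the coefficient of $t^m$.
\item The letters $C$ and $c$ denote positive constants which may change from line to line.
\item We use freely that a compact analytic manifold embeds analytically into some $\Rbb^N$ \cite{Gra58}. In particular, a smooth map between compact analytic manifolds is a $C^1$-limit of analytic maps.
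\end{itemize}

\section{Affine maps and cohomological equations}

\subsection{Derivatives along invariant subspaces}
Let $T$ be an affine map of $X=G/\Lambda$ with linear part $L$, and put $d=\dim X$.
The map $T$ preserves the $G$-invariant probability measure $\mu$ of $X$.
We regard an element $Y$ of the Lie algebra $\gf$ of $G$ as the analytic vector field
$$Yu(x)=\frac{d}{dt}\Big|_{t=0}u(\exp(tY)x).$$
Since $T(\exp(Y)x)=\exp(LY)T(x)$, we have
\begin{equation}\label{eq:chain}
Y(u\circ T)=((LY)u)\circ T,\qquad \int_X Yu\,d\mu=0.
\end{equation}
We decompose $\gf=\sfr\oplus\cf\oplus\uf$ according to whether the eigenvalues of $L$ have modulus $<1$, $=1$ or $>1$.
The summands are subalgebras, because $L$ is an automorphism of $\gf$.

Fix an inner product on $\gf$.
Let $\ef\subset\gf$ be an $L$-invariant subspace, and let $u\colon X\to V$ be a smooth map to a Euclidean space.
We define $D_\ef u\colon X\to\ef^*\otimes V$ by $Y\mapsto Yu$, and write $D=D_\gf$.
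In an orthonormal basis $(Y_i)$ of $\ef$, the components of $D_\ef^mu$ are the maps $Y_{i_1}\cdots Y_{i_m}u$.
We use the Sobolev norms
$$\|u\|_r^2=\sum_{j=0}^r\|D^ju\|_{L^2}^2.$$
The square $\|u\|_r^2$ is the sum of the corresponding squares for the components of $u$ in an orthonormal basis of $V$.
Thus the usual linear and bilinear estimates for scalar functions extend to vector-valued maps, with constants that do not depend on the target.
For example,
\begin{equation}\label{eq:algebra}
\|u\otimes v\|_r\leq C_r\|u\|_r\|v\|_r\qquad(r>d/2).
\end{equation}

\begin{setting}\label{setting}
In Sections 1 and 2 we assume the following.
\begin{enumerate}[label=(C\arabic*)]
\item The restriction $L|_\cf$ is diagonalizable over $\Cbb$.
\item The map $T$ is \textit{exponentially mixing}: there exist an integer $r\geq1$ and constants $C,\kappa>0$ such that
$$\Big|\int_X(u\circ T^n)\,v\,d\mu\Big|\leq Ce^{-\kappa n}\|u\|_r\|v\|_r$$
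for all $n\geq0$ and all smooth functions $u,v$ of mean zero.
\end{enumerate}
We choose the inner product so that $\sfr,\cf,\uf$ are mutually orthogonal, $L|_\cf$ is orthogonal, and $L|_\sfr$ and $L^{-1}|_\uf$ have norm at most some $\theta<1$.
\end{setting}

\begin{remark}\label{rem:r=1}
After decreasing $\kappa$, we may take $r=1$ in (C2).
Indeed, a spectral cutoff for a Laplacian at frequency $N\geq1$ writes $u=u'+u''$, with both terms of mean zero, $\|u'\|_r\leq CN^{r-1}\|u\|_1$ and $\|u''\|_0\leq CN^{-1}\|u\|_1$.
Treating $v$ in the same way, we bound the integral by $C(e^{-\kappa n}N^{2r-2}+N^{-1})\|u\|_1\|v\|_1$.
It remains to put $N=e^{\kappa n/(2r-1)}$.
\end{remark}

For $\rho\in\GL(V)$ we write
$$\delta_\rho u=u\circ T-\rho u.$$
Let $\ell_\ef\in\GL(\ef^*)$ be the inverse transpose of $L|_\ef$.
By \eqref{eq:chain},
\begin{equation}\label{eq:commute}
\delta_{\ell_\ef\otimes\rho}(D_\ef u)=(\ell_\ef\otimes1)D_\ef(\delta_\rho u).
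\end{equation}

The following condition has the shape of the compactness estimates of Kohn-Nirenberg \cite{KN65}.
Its essential feature is that the constant does not depend on $m$.

\begin{definition}\label{def:admissible}
An $L$-invariant subspace $\ef\subset\gf$ is \textit{admissible} if, for every $(V,\rho)$, every integer $r\geq0$ and every $\eta>0$, there exist $C$ and $m_0$ such that
$$\|D_\ef^mu\|_r\leq\eta\|D_\ef^m\delta_\rho u\|_{r+1}+C\|D_\ef^m\delta_\rho u\|_r$$
for all smooth $u\colon X\to V$ and all $m\geq m_0$.
\end{definition}

\begin{lemma}\label{lem:stable}
The subspaces $\sfr$ and $\uf$ are admissible.
\end{lemma}
\begin{proof}
Put $g=\delta_\rho u$, so that $u=\rho^{-1}(u\circ T-g)=(\rho u+g)\circ T^{-1}$.
Composition with $T^{\pm1}$ is bounded for $\|\cdot\|_r$.
Hence \eqref{eq:chain} gives
\begin{align*}
\|D_\sfr^mu\|_r&\leq C\theta^m\|D_\sfr^mu\|_r+C\|D_\sfr^mg\|_r,\\
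\|D_\uf^mu\|_r&\leq C\theta^m\big(\|D_\uf^mu\|_r+\|D_\uf^mg\|_r\big),
\end{align*}
with $C$ independent of $m$.
We choose $m_0$ with $C\theta^{m_0}\leq1/2$.
\end{proof}

\subsection{The center direction}
We now prove that $\cf$ is admissible.
In this subsection $(V,\rho)$ is fixed, while $\sigma$ is an arbitrary orthogonal transformation of an arbitrary Euclidean space $V'$.
No constant will depend on $(V',\sigma)$.

\begin{lemma}\label{lem:hyperbolic}
If $\rho$ has no eigenvalue of modulus one, then $\|w\|_0\leq C\|\delta_{\rho\otimes\sigma}w\|_0$ for every smooth $w\colon X\to V\otimes V'$.
\end{lemma}
\begin{proof}
Put $\tau=\rho\otimes\sigma$ and $g=\delta_\tau w$.
After splitting $V$, we may assume that the eigenvalues of $\rho$ all lie outside the unit circle or all lie inside it.
Accordingly,
$$w=-\sum_{j\geq0}\tau^{-j-1}g\circ T^j\qquad\text{or}\qquad w=\sum_{j\geq1}\tau^{j-1}g\circ T^{-j}.$$
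Since $\|\tau^j\|=\|\rho^j\|$ and $T$ preserves $\mu$, the relevant series converges geometrically in $L^2$.
\end{proof}

We need a dyadic decomposition along $\cf$ which commutes with $T$.

\begin{lemma}\label{lem:dyadic}
There exist linear operators $Q_0,Q_1,\ldots$ on $C^\infty(X)$ which commute with composition by $T$, preserve the functions of mean zero, and satisfy $w=\sum_kQ_kw$ in $L^2$ and
\begin{gather*}
\|Q_kw\|_0\leq C\min\big(\|w\|_0,\,2^{-k}\|w\|_1\big),\\
\|Q_kw\|_1\leq C\|w\|_1,\qquad \|D_\cf Q_kw\|_0\leq C2^k\|w\|_0.
\end{gather*}
\end{lemma}
\begin{proof}
Let $\chi$ be a smooth radial probability density on $\cf$ supported in a small ball.
We set
$$P_kw(x)=\int_\cf w\big(\exp(2^{-k}Y)x\big)\chi(Y)\,dY,$$
and define $Q_0=P_0$ and $Q_k=P_k-P_{k-1}$ for $k\geq1$.
The operator $P_k$ preserves the mean, and it commutes with composition by $T$ because $L|_\cf$ is orthogonal.
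It is an average of translations by elements of a fixed compact set, so it is uniformly bounded for $\|\cdot\|_0$ and $\|\cdot\|_1$.
The fundamental theorem of calculus gives $\|P_kw-w\|_0\leq C2^{-k}\|w\|_1$.
This proves everything except the last inequality.

Let $G_\cf$ be the connected Lie subgroup with Lie algebra $\cf$, and let $db$ be a right Haar measure on it.
We can write $P_kw(x)=\int_{G_\cf}w(bx)\varphi_k(b)\,db$.
In exponential coordinates, $\varphi_k$ is the product of $2^{k\dim\cf}\chi(2^kY)$ and a fixed smooth function.
Hence the first derivatives of $\varphi_k$ have $L^1$-norm $O(2^k)$.
For $Y\in\cf$ we have
$$P_kw(\exp(tY)x)=\int_{G_\cf}w(bx)\,\varphi_k(b\exp(-tY))\,db,$$
and differentiating at $t=0$ gives the last inequality.
\end{proof}

\begin{proposition}\label{prop:center}
For every $\eta>0$ there exists $C_\eta$ such that
$$\|w\|_0\leq\eta\|\delta_{\rho\otimes\sigma}w\|_1+C_\eta\|\delta_{\rho\otimes\sigma}w\|_0$$
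for every $(V',\sigma)$ and every smooth $w\colon X\to V\otimes V'$ of mean zero.
\end{proposition}
\begin{proof}
Put $\tau=\rho\otimes\sigma$ and $g=\delta_\tau w$.
By splitting $V$ and using Lemma \ref{lem:hyperbolic}, we may assume that all eigenvalues of $\rho$ have modulus one.
Then $\|\tau^{-n}\|\leq Cn^q$ for $n\geq1$, where $q=\dim V$.

First, $\ell_{\sfr\oplus\uf}\otimes\rho$ has no eigenvalue of modulus one.
By \eqref{eq:commute} and Lemma \ref{lem:hyperbolic}, we get $\|D_{\sfr\oplus\uf}w\|_0\leq C\|g\|_1$.
Therefore
\begin{equation}\label{eq:H1}
\|w\|_1\leq\|w\|_0+\|D_\cf w\|_0+C\|g\|_1.
\end{equation}

Next, for $n\geq1$ we have
$$w=\tau^{-n}w\circ T^n-\sum_{j=0}^{n-1}\tau^{-j-1}g\circ T^j.$$
We take the $L^2$ inner product with $w$.
To the first term, which is $\langle w\circ T^n,(\tau^{-n})^tw\rangle$, we apply Remark \ref{rem:r=1} componentwise.
This gives
$$\|w\|_0^2\leq Cn^qe^{-\kappa n}\|w\|_1^2+Cn^{q+1}\|g\|_0\|w\|_0.$$
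Together with \eqref{eq:H1}, we obtain
\begin{equation}\label{eq:mixing}
\|w\|_0\leq Ce^{-\kappa n/4}\big(\|w\|_0+\|D_\cf w\|_0+\|g\|_1\big)+Cn^{q+1}\|g\|_0.
\end{equation}

Finally, $Q_kw$ has mean zero and $\delta_\tau Q_kw=Q_kg$.
Take an integer $n_0$ such that $\varepsilon=e^{-\kappa n_0/4}$ is at most $1/4$, and apply \eqref{eq:mixing} to $Q_kw$ with $n=n_0(k+1)$.
By Lemma \ref{lem:dyadic},
$$\|Q_kw\|_0\leq C\varepsilon^{k+1}\big(2^k\|w\|_0+\|g\|_1\big)+C\big(n_0(k+1)\big)^{q+1}2^{-k/2}\sqrt{\|g\|_0\|g\|_1}.$$
Summation over $k$ gives
$$\|w\|_0\leq C\varepsilon\big(\|w\|_0+\|g\|_1\big)+Cn_0^{q+1}\sqrt{\|g\|_0\|g\|_1},$$
with $C$ independent of $n_0$.
We take $n_0$ large, absorb the term $C\varepsilon\|w\|_0$, and apply Young's inequality to the last term.
\end{proof}

\begin{corollary}\label{cor:center}
The subspace $\cf$ is admissible.
\end{corollary}
\begin{proof}
Let $m\geq1$ and $0\leq j\leq r$.
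The map $w=D^jD_\cf^mu$ has mean zero by \eqref{eq:chain}.
We put $\rho_j=\ell_\gf^{\otimes j}\otimes\rho$ and $\sigma=\ell_\cf^{\otimes m}$.
Then $\sigma$ is orthogonal.
After reordering the tensor factors, \eqref{eq:commute} gives
$$\|\delta_{\rho_j\otimes\sigma}w\|_i\leq\|\ell_\gf\|^j\,\|D_\cf^m\delta_\rho u\|_{r+i}\qquad(i=0,1).$$
We apply Proposition \ref{prop:center} to each of the finitely many $\rho_j$ and add the results.
\end{proof}

\section{Regularity of conjugacies}

\subsection{Majorant series}
The aim of this subsection is the following regularity theorem for a nonlinear system.

\begin{theorem}\label{thm:system}
Let $J\colon X\to W$ and $\Theta\colon X\to V$ be smooth maps to Euclidean spaces, and let $\rho\in\GL(V)$.
Suppose that
\begin{equation}\label{eq:system}
DJ=\Psi(J,\Theta),\qquad \delta_\rho\Theta=\Phi(J),
\end{equation}
where $\Psi$ and $\Phi$ are analytic on neighborhoods of the images of $(J,\Theta)$ and $J$, respectively.
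Then $J$ is analytic.
\end{theorem}

We fix $\ef\in\{\sfr,\cf,\uf\}$.
For a smooth map $u$ we consider the formal power series
$$\Mcal_r(u)=\sum_{m\geq1}\|D_\ef^mu\|_r\frac{t^m}{m!}.$$
For a word $I=(i_1,\ldots,i_m)$ and a subset $S\subset\{1,\ldots,m\}$, let $Y_{I,S}$ be the product of the $Y_{i_s}$ for $s\in S$, taken in increasing order of $s$.

\begin{lemma}\label{lem:composition}
Let $r>d/2$, let $u\colon X\to W$ be smooth, and let $\Phi$ be analytic near $u(X)$.
Then there exists $K$ such that
$$\Mcal_r(\Phi(u))\ll\sum_{k\geq1}\big(K\Mcal_r(u)\big)^k.$$
\end{lemma}
\begin{proof}
Since $u$ is fixed and $u(X)$ is compact, the Cauchy estimates give
$$\|(\partial_{a_1}\cdots\partial_{a_k}\Phi)(u)\|_r\leq C^k(k+r)!\leq C_1^kk!\qquad(k\geq1).$$
By the chain rule,
$$Y_{i_1}\cdots Y_{i_m}\Phi(u)=\sum_{k\geq1}\frac1{k!}\sum_{(S_1,\ldots,S_k)}\sum_{a_1,\ldots,a_k}(\partial_{a_1}\cdots\partial_{a_k}\Phi)(u)\prod_{j=1}^kY_{I,S_j}u_{a_j},$$
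where $(S_1,\ldots,S_k)$ runs over the ordered partitions of $\{1,\ldots,m\}$ into nonempty sets.
Using \eqref{eq:algebra}, we find
$$\|D_\ef^m\Phi(u)\|_r\leq\sum_{k\geq1}K^k\sum_{(S_1,\ldots,S_k)}\prod_{j=1}^k\|D_\ef^{\#S_j}u\|_r$$
with $K=C_1C_r\dim W$.
The inner sum equals $m!\,[t^m]\Mcal_r(u)^k$.
\end{proof}

\begin{lemma}\label{lem:commutator}
There exists $K$ such that, for all smooth $u$ and all $m,r\geq0$,
$$\|DD_\ef^mu\|_r\leq\sum_{k=0}^m\binom mkK^k\|D_\ef^{m-k}Du\|_r.$$
\end{lemma}
\begin{proof}
Moving a vector field $Z\in\gf$ to the right, we get
$$ZY_{i_1}\cdots Y_{i_m}=\sum_{S=\{s_1<\cdots<s_k\}}Y_{I,S^c}\,[\cdots[[Z,Y_{i_{s_1}}],Y_{i_{s_2}}],\ldots,Y_{i_{s_k}}],$$
where $S$ runs over all subsets of $\{1,\ldots,m\}$ and $S^c$ is its complement.
Up to a permutation of tensor factors, the contribution of $S$ to $DD_\ef^mu$ is obtained from $D_\ef^{m-k}Du$ by applying the transpose of the iterated bracket $\gf\otimes\ef^{\otimes k}\to\gf$.
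This map has norm at most $K^k$, where $K$ is the norm of the bracket $\gf\otimes\ef\to\gf$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:system}]
Fix an integer $r>d/2$.
We put
$$a_m=\frac{\|D_\ef^mJ\|_{r+1}}{m!},\qquad b_m=\frac{\|D_\ef^m\Theta\|_r}{m!},\qquad F=t+\sum_{m\geq1}(a_m+b_m)t^m.$$
The three series $\Mcal_r(J)$, $\Mcal_{r+1}(J)$ and $\Mcal_r((J,\Theta))$ are all $\ll F$.
Take $K\geq1$ which works in Lemma \ref{lem:commutator}, and in Lemma \ref{lem:composition} for $\Mcal_r(\Phi(J))$, $\Mcal_{r+1}(\Phi(J))$ and $\Mcal_r(\Psi(J,\Theta))$.
For $m\geq2$ we set
$$R_m=[t^m]\sum_{k\geq2}(2KF)^k.$$
This number involves only the coefficients of $F$ of degree less than $m$.
We have
\begin{equation}\label{eq:lower}
\frac{\|D_\ef^mJ\|_r}{m!}\leq a_{m-1}\leq[t^m]F^2\leq R_m.
\end{equation}

We first estimate $b_m$.
Lemma \ref{lem:composition} and \eqref{eq:lower} give
$$\frac{\|D_\ef^m\Phi(J)\|_{r+1}}{m!}\leq Ka_m+R_m,\qquad\frac{\|D_\ef^m\Phi(J)\|_r}{m!}\leq(K+1)R_m.$$
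The subspace $\ef$ is admissible by Lemma \ref{lem:stable} and Corollary \ref{cor:center}.
We apply Definition \ref{def:admissible} to the second equation of \eqref{eq:system} with $\eta=1/(2K^2)$.
For all $m$ at least some $m_0\geq2$, we obtain
\begin{equation}\label{eq:b}
b_m\leq\frac{a_m}{2K}+CR_m.
\end{equation}

Next we estimate $a_m$.
By \eqref{eq:lower}, Lemma \ref{lem:commutator} and the first equation of \eqref{eq:system},
$$a_m\leq R_m+[t^m]\Big(e^{Kt}\big(\|DJ\|_r+\Mcal_r(\Psi(J,\Theta))\big)\Big).$$
We have $[t^m]e^{Kt}\leq R_m$.
Both $e^{Kt}-1$ and $\Mcal_r(\Psi(J,\Theta))$ are $\ll\sum_{k\geq1}(KF)^k$, so the coefficient of $t^m$ in their product is at most $R_m$.
Lemma \ref{lem:composition} and \eqref{eq:lower} also give
$$[t^m]\Mcal_r(\Psi(J,\Theta))\leq K(R_m+b_m)+R_m.$$
Therefore
\begin{equation}\label{eq:a}
a_m\leq Kb_m+CR_m.
\end{equation}

The numbers $a_m$ and $b_m$ are finite because $J$ and $\Theta$ are smooth.
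Hence \eqref{eq:b} and \eqref{eq:a} imply $a_m+b_m\leq C_0R_m$ for $m\geq m_0$, with $C_0$ independent of $m$.
Let $P$ be the part of $F$ of degree less than $m_0$.
By the implicit function theorem, the equation
$$y=P(t)+C_0\sum_{k\geq2}(2Ky)^k$$
has a holomorphic solution $y(t)$ near $t=0$ with $y(0)=0$.
Induction on the degree shows that $F\ll y$.
Thus $F$ has a positive radius of convergence.

By the Sobolev embedding, $\sup_X\|Y^mJ\|\leq C^{m+1}m!$ for every unit vector $Y\in\ef$ and every $m$.
This holds for each of $\sfr$, $\cf$ and $\uf$, so Lemma \ref{lem:separate} shows that $J$ is analytic.
\end{proof}

\begin{corollary}\label{cor:linear}
If $u\colon X\to V$ is smooth and $\delta_\rho u$ is analytic, then $u$ is analytic.
\end{corollary}
\begin{proof}
Let $\iota\colon X\to\Rbb^N$ be an analytic embedding.
By means of a tubular neighborhood, every analytic map on $X$ can be written as an analytic function of $\iota$.
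In view of \eqref{eq:commute}, Theorem \ref{thm:system} applies to $J=(\iota,u)$ and $\Theta=Du$.
\end{proof}

\subsection{The second derivative of a conjugacy}

\begin{theorem}\label{thm:main}
Let $T$ be as in Setting \ref{setting}.
Let $f$ be an analytic diffeomorphism of an analytic manifold $M$, and let $h\colon X\to M$ be a smooth diffeomorphism with $h\circ T=f\circ h$.
Then $h$ is analytic.
\end{theorem}
\begin{proof}
We embed the compact manifold $M$ analytically into $\Rbb^N$.
Let $\pi$ be the nearest point retraction from a tubular neighborhood onto $M$.
It is analytic, and for $y\in M$ the map $d\pi_y$ is the orthogonal projection onto the tangent space at $y$.

For an injective linear map $\beta\colon\gf\to\Rbb^N$ we write $\beta^+=(\beta^t\beta)^{-1}\beta^t$, which depends analytically on $\beta$.
We now take $\beta=Dh$, so that $\beta^+\beta=1$ and $\beta\beta^+=d\pi_h$.
We define
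$$J=(h,\beta),\qquad\Theta(Y,Z)=\beta^+(YZh)\quad(Y,Z\in\gf).$$
Thus $\Theta$ takes values in $V=\mathrm{Hom}(\gf\otimes\gf,\gf)$.
We check the two equations of \eqref{eq:system}.

We have $Yh=\beta Y$.
Differentiating $h=\pi\circ h$ twice, we get
$$YZh=\beta\,\Theta(Y,Z)+d^2\pi_h(\beta Y,\beta Z).$$
These two formulas express $DJ$ as an analytic function of $(J,\Theta)$.

Put $\tilde f=f\circ\pi$.
Differentiating $h\circ T=\tilde f\circ h$ once and twice, we get
\begin{align*}
(\beta\circ T)L&=d\tilde f_h\,\beta,\\
\big((LY)(LZ)h\big)\circ T&=d\tilde f_h(YZh)+d^2\tilde f_h(\beta Y,\beta Z).
\end{align*}
Since $d\tilde f_h=d\tilde f_h\,d\pi_h$, we have $d\tilde f_h(YZh)=(\beta\circ T)L\,\Theta(Y,Z)$.
We apply $(\beta\circ T)^+$ to the second identity and obtain
$$(\Theta\circ T)(LY,LZ)-L\,\Theta(Y,Z)=\big(d\tilde f_h\,\beta L^{-1}\big)^+d^2\tilde f_h(\beta Y,\beta Z).$$
The right-hand side is an analytic function of $(h,\beta)$ on the open set where $d\tilde f_h\,\beta$ is injective, and this set contains $J(X)$.
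Replacing $(Y,Z)$ by $(L^{-1}Y,L^{-1}Z)$, we arrive at an equation $\delta_\rho\Theta=\Phi(J)$ with $\rho=\ell_\gf\otimes\ell_\gf\otimes L$.
The claim follows from Theorem \ref{thm:system}.
\end{proof}

\subsection{Examples and an application to local rigidity}

\begin{example}\label{ex:mixing}
The condition (C2) holds in the following cases.
\begin{enumerate}
\item $T$ is an ergodic automorphism of a compact nilmanifold \cite{GS14}.
\item $G$ is simple with finite center, and $T$ is the translation by an element $a$ such that $\Ad(a)$ has an eigenvalue of modulus different from one. This is the exponential decay of matrix coefficients \cite[\S2.4]{KM96}.
\end{enumerate}
\end{example}

Let $G$ be a connected simple Lie group with finite center and real rank at least two, and let $\Lambda$ be a torsion-free cocompact lattice.
Let $S_0\subset G$ be a connected split Cartan subgroup.
We consider a closed subgroup $S\cong\Zbb^k\times\Rbb^l$ of $S_0$, with $k+l\geq2$, on which no restricted root is trivial.

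\begin{corollary}\label{cor:rigidity}
Every analytic action of $S$ on $G/\Lambda$ which is sufficiently $C^1$-close to the translation action, on a compact generating set, is analytically conjugate to an action by translations.
\end{corollary}
\begin{proof}
By \cite[Theorem 3.1]{VW19}, such an action is smoothly conjugate to the translation action defined by a homomorphism $i\colon S\to Z_G(S)$ close to the inclusion.
The group $S$ contains a regular element of $S_0$.
Hence $Z_G(S)=Z_G(S_0)$ is the direct product of $S_0$ and a compact group.
Fix $a\neq1$ in $S$.
Then $\Ad(i(a))$ is diagonalizable over $\Cbb$, and it has an eigenvalue of modulus different from one because $i(a)$ is close to $a$.
By Example \ref{ex:mixing}, Theorem \ref{thm:main} applies to the translation by $i(a)$.
\end{proof}

\section{Toral automorphisms and Jordan blocks}
In this section $A\in\GL_d(\Zbb)$ is an ergodic automorphism of $\Tbb^d=\Rbb^d/\Zbb^d$, so no eigenvalue of $A$ is a root of unity.
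We put $B=A^t$ and $e_n(x)=e^{2\pi i\langle n,x\rangle}$, so that $e_n\circ A=e_{Bn}$.
We call a Jordan block \textit{neutral} if its eigenvalue has modulus one.

We write $\|\cdot\|$ for the standard norms of vectors and matrices.
Given a norm $|\cdot|$ on $\Rbb^d$, we put
$$\|v\|_{t,r}=\sum_{n\in\Zbb^d}\|\hat v(n)\|\,e^{t|n|}(1+|n|)^r\qquad(t,r\geq0)$$
for a vector-valued or matrix-valued function $v$ on $\Tbb^d$.
These norms are submultiplicative.

\subsection{A left inverse}
In this subsection and the next one, we assume that every neutral Jordan block of $A$ has size at most two.

\begin{lemma}\label{lem:convex}
There exists a norm $|\cdot|$ on $\Rbb^d$ such that $2|x|\leq|Bx|+|B^{-1}x|$ for all $x$.
\end{lemma}
\begin{proof}
It suffices to construct such a norm on each of the stable, center and unstable subspaces of $B$, and to add the three norms.
On the center we write $B=S(1+N)$, where $S$ commutes with $N$, $N^2=0$, and $S$ preserves a Euclidean norm.
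For this norm, $|B^{\pm1}x|=|x\pm Nx|$, and the inequality is the triangle inequality.
On the stable subspace we put $|x|=\sum_{j\geq0}(j+1)\|B^jx\|$.
Then
$$|Bx|+|B^{-1}x|-2|x|=\|B^{-1}x\|\geq0.$$
On the unstable subspace we do the same with $B^{-1}$.
\end{proof}

We fix such a norm.
We also recall a lemma of Katznelson \cite[Lemma 3]{Kat71}.
Suppose that $\Rbb^d=V\oplus V'$ is a $B$-invariant decomposition whose two parts have no common eigenvalue, and that $V\cap\Zbb^d=0$.
Then every nonzero $n\in\Zbb^d$ has distance at least $c|n|^{-d}$ from $V$.
By Kronecker's theorem and ergodicity, this applies to the center-stable and to the center-unstable subspace.
Therefore there exists $\gamma>1$ such that
\begin{equation}\label{eq:katznelson}
|B^jn|\geq c\,\gamma^{|j|}|n|^{-d}\qquad(j\in\Zbb,\ n\in\Zbb^d\setminus\{0\}).
\end{equation}

The one-sided sums in the next proof are those used in \cite{Vee86,DK10}.
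The convex norm tells us which of the two to choose.

\begin{lemma}\label{lem:inverse}
Let $\rho\in\GL_k(\Cbb)$.
There exist an integer $r_0\geq0$, a constant $C$ and a linear operator $\Rcal\colon C^\infty(\Tbb^d,\Cbb^k)\to C^0(\Tbb^d,\Cbb^k)$ with the following properties.
\begin{enumerate}
\item We have $\|\Rcal g\|_{t,0}\leq C\|g\|_{t,r_0}$ for all $t\geq0$.
\item For smooth $v$, the difference $\Rcal(v\circ A-\rho v)-v$ is constant. It is zero if $1$ is not an eigenvalue of $\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $n\neq0$ we define
$$\widehat{\Rcal g}(n)=\begin{cases}\ \ \sum_{j\geq1}\rho^{j-1}\hat g(B^jn)&\text{if }|Bn|\geq|n|,\\[4pt]-\sum_{j\leq0}\rho^{j-1}\hat g(B^jn)&\text{if }|Bn|<|n|.\end{cases}$$
We let $\widehat{\Rcal g}(0)$ be $(1-\rho)^{-1}\hat g(0)$ if $1-\rho$ is invertible, and $0$ otherwise.

The sequence $j\mapsto|B^jn|$ is convex by Lemma \ref{lem:convex}.
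Hence $|B^jn|\geq|n|$ for every $j$ occurring in the chosen sum.
For these $j$, \eqref{eq:katznelson} gives $c\gamma^{|j|}\leq|B^jn|^{d+1}$.
If $r_0$ is large enough, it follows that
$$\|\rho^{j-1}\|\,e^{t|n|}\leq C2^{-|j|}(1+|B^jn|)^{r_0}e^{t|B^jn|}.$$
We multiply by $\|\hat g(B^jn)\|$ and sum first over $n$ and then over $j$.
This proves (1).

If $g=v\circ A-\rho v$, then $\hat g(B^jn)=\hat v(B^{j-1}n)-\rho\hat v(B^jn)$.
By \eqref{eq:katznelson} and the smoothness of $v$, we have $\rho^j\hat v(B^jn)\to0$ as $j\to\pm\infty$.
Thus both sums telescope to $\hat v(n)$, which proves (2).
\end{proof}

\begin{corollary}\label{cor:livsic}
Every analytic function $g$ on $\Tbb^d$ with sum zero over each periodic orbit of $A$ is of the form $u\circ A-u$ with $u$ analytic.
\end{corollary}
\begin{proof}
By Veech's theorem \cite{Vee86}, there is a smooth solution $u$.
Since $\|g\|_{t,r_0}<\infty$ for some $t>0$, Lemma \ref{lem:inverse} with $\rho=1$ gives $\|u\|_{t,0}<\infty$.
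\end{proof}

\subsection{Blocks of size at most two}

\begin{theorem}\label{thm:torus}
Suppose that every neutral Jordan block of $A$ has size at most two.
Let $f$ be an analytic diffeomorphism of an analytic manifold $M$, and let $h\colon\Tbb^d\to M$ be a smooth diffeomorphism with $h\circ A=f\circ h$.
Then $h$ is analytic.
\end{theorem}

We approximate $h^{-1}$ by an analytic diffeomorphism $M\to\Tbb^d$ and conjugate $f$ by it.
Thus we may assume that $M=\Tbb^d$ and that $h$ is homotopic to the identity.
We lift $h$ to $\Rbb^d$ and write
$$h=\id+u,\qquad f=h\circ A\circ h^{-1}=A+\phi,$$
where $u$ and $\phi$ are periodic, $u$ is smooth and $\phi$ is analytic.
We put $|n|_+=\max(|n|,|Bn|)$ and
$$\tau(R)=\sum_{|n|_+>R}\|\hat u(n)\|,\qquad N(t,R)=\sum_{|n|_+\leq R}\|\hat u(n)\|\,e^{t|n|_+}(1+|n|_+)^2.$$
Finally, we set $N_0=2+\sup_RN(0,R)$, which is finite.

In the following lemma we reduce the linearized equation to constant coefficients by means of the derivative of an approximate solution.
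This is a standard device of KAM theory; see \cite{Zeh75}.

\begin{lemma}\label{lem:step}
There exist positive constants $t_*\leq1$, $R_*$, $p$ and $C$ with the following property.
Suppose that $0<s<t\leq t_*$, $R\geq R_*$ and $N(t,R)\leq N_0$.
Then $\|\hat u(n)\|\leq a_n+c_n$ for $|n|_+>R$, where $a_n,c_n\geq0$ satisfy
$$\sum_na_ne^{(t-s)|n|_+}\leq Cs^{-p},\qquad\sum_nc_n\leq C\tau(R)^{7/4}.$$
\end{lemma}
\begin{proof}
Let $\Rcal$ and $r_0$ be as in Lemma \ref{lem:inverse} for $\rho=A$.
We put
$$u_R=\sum_{|n|_+\leq R}\hat u(n)e_n,\qquad h_R=\id+u_R,\qquad H=dh_R,\qquad w=u-u_R.$$
The real functions $u_R$ are bounded in every $C^k$-norm, and they converge to $u$ in every $C^k$-norm.
We choose $R_*$ so that, for $R\geq R_*$, the matrix $H$ is invertible on $\Tbb^d$ with a uniformly bounded inverse.
We define
\begin{gather*}
E=f\circ h_R-h_R\circ A=Au_R+\phi\circ h_R-u_R\circ A,\\
g=(H\circ A)^{-1}E,\qquad v=H^{-1}w.
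\end{gather*}

First, we estimate $g$ on the complex strip
$$\Omega_t=\{x+iy\in\Cbb^d\mid2\pi|\langle\xi,y\rangle|\leq t|\xi|\text{ for all }\xi\in\Rbb^d\}.$$
Since $N(t,R)\leq N_0$, the maps $u_R$ and $u_R\circ A$ and their derivatives of order at most two are uniformly bounded on $\Omega_t$.
Hence on $\Omega_t$ we have
$$\im h_R=O(t),\qquad(H\circ A)(x+iy)=H(Ax)+O(t).$$
If $t_*$ is small, it follows that $g$ is holomorphic near $\Omega_t$ and uniformly bounded on it.
Shifting the contour of integration gives $\|\hat g(n)\|\leq Ce^{-t|n|}$.
With $p=r_0+d$, we obtain
\begin{equation}\label{eq:g}
\|g\|_{t-s,r_0}\leq Cs^{-p}.
\end{equation}

Next, we work on the real torus.
Put $Q=f\circ h-f\circ h_R-(df\circ h_R)w$.
The equation $h\circ A=f\circ h$ and the definition of $E$ give
$$w\circ A=(df\circ h_R)w+Q+E,\qquad(df\circ h_R)H=(H\circ A)A+dE.$$
Substituting $w=Hv$, we find
\begin{equation}\label{eq:v}
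v\circ A-Av=g+q,\qquad q=(H\circ A)^{-1}\big(Q+(dE)v\big).
\end{equation}
Let $k=r_0+d+1$.
Since $E=w\circ A-(f\circ h-f\circ h_R)$, Taylor's formula gives
$$\|E\|_{C^{k+1}}+\|v\|_{C^k}\leq C\|w\|_{C^{k+1}},\qquad\|Q\|_{C^k}\leq C\|w\|_{C^k}^2.$$
By H\"older's inequality,
$$\|w\|_{C^{k+1}}\leq C\|w\|_{0,k+1}\leq C\tau(R)^{7/8}\|u\|_{0,8k+8}^{1/8}.$$
Therefore
\begin{equation}\label{eq:q}
\|q\|_{0,r_0}\leq C\|q\|_{C^k}\leq C\tau(R)^{7/4}.
\end{equation}

Finally, \eqref{eq:v} and Lemma \ref{lem:inverse} give $v=\Rcal g+\Rcal q$.
Using \eqref{eq:v} once more, we get the two decompositions
\begin{align*}
w&=H\,\Rcal g+H\,\Rcal q,\\
w\circ A&=(H\circ A)(A\Rcal g+g)+(H\circ A)(A\Rcal q+q).
\end{align*}
The norms $\|H\|_{t,0}$ and $\|H\circ A\|_{t,0}$ are bounded in terms of $N_0$.
By \eqref{eq:g} and \eqref{eq:q}, in each line the first term has $\|\cdot\|_{t-s,0}$-norm at most $Cs^{-p}$, and the second term has $\|\cdot\|_{0,0}$-norm at most $C\tau(R)^{7/4}$.
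For $|n|_+>R$, the vector $\hat u(n)$ is both the coefficient of $e_n$ in $w$ and the coefficient of $e_{Bn}$ in $w\circ A$.
We define $a_n$ and $c_n$ by the first line if $|n|\geq|Bn|$, and by the second line otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
For a large number $R_0\geq\max(8,R_*)$ we define
\begin{gather*}
R_j=(3/2)^jR_0,\qquad t_0=20(p+3)\frac{\log R_0}{R_0},\\
s_j=\frac{t_0}{20}(4/5)^j,\qquad t_{j+1}=t_j-2s_j.
\end{gather*}
Then $t_j>t_0/2$ and $t_j/4\geq s_j$ for all $j$.
Since $R_0\geq8$, we have
$$s_jR_j=(p+3)(6/5)^j\log R_0\geq(p+3)\log R_j.$$
In particular $s_j^{-1}\leq R_j$ and $e^{-s_jR_j}\leq R_j^{-p-3}$.
We claim that, if $R_0$ is large enough, then $t_0\leq t_*$ and
\begin{equation}\label{eq:induction}
\tau(R_j)\leq e^{-t_jR_j},\qquad N(t_j,R_j)\leq N_0-(2/3)^j
\end{equation}
for all $j\geq0$.

For $j=0$ the first inequality reads $\tau(R_0)\leq R_0^{-20(p+3)}$.
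It holds for large $R_0$ because $u$ is smooth.
By the concavity of $x\mapsto\log(1+x)$, we have
$$e^{t_0|n|_+}\leq(1+|n|_+)^{20(p+3)}\qquad(|n|_+\leq R_0).$$
Dominated convergence shows that $N(t_0,R_0)\to N_0-2$ as $R_0\to\infty$.
This gives the second inequality.

Suppose that \eqref{eq:induction} holds for $j$.
Lemma \ref{lem:step} with $(s,t,R)=(s_j,t_j,R_j)$ gives
\begin{align*}
\sum_{|n|_+>R_j}\|\hat u(n)\|\,e^{t_{j+1}\min(|n|_+,R_{j+1})}
&\leq Cs_j^{-p}e^{-s_jR_j}+Ce^{(3/2-7/4)t_jR_j}\\
&\leq2CR_j^{-3}.
\end{align*}
It follows that
$$\tau(R_{j+1})\leq2CR_j^{-3}e^{-t_{j+1}R_{j+1}},\qquad N(t_{j+1},R_{j+1})\leq N(t_j,R_j)+C'R_j^{-1},$$
where $C$ and $C'$ depend neither on $j$ nor on $R_0$.
If $R_0^3\geq2C$ and $R_0\geq3C'$, this proves \eqref{eq:induction} for $j+1$.

Letting $j\to\infty$, we obtain $\|u\|_{t_0/2,0}\leq N_0$.
Hence $u$ is analytic.
\end{proof}

\subsection{Blocks of size at least three}
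We now let $|\cdot|$ be any norm on $\Rbb^d$.
A neutral block of size three produces segments of dual orbits which are much longer in the middle than at both ends.
This is the source of the following examples.

\begin{proposition}\label{prop:counter}
Suppose that $A$ has a neutral Jordan block of size at least three, and let $\lambda\in\Cbb^\times$.
Then there exists a smooth function $u\colon\Tbb^d\to\Cbb$ such that:
\begin{enumerate}
\item the function $u\circ A-\lambda u$ extends to an entire function on $\Cbb^d$;
\item for every nonzero complex vector $\xi$, the map $\re(\xi u)$ is not analytic.
\end{enumerate}
\end{proposition}
\begin{proof}
On the center subspace we write $B=S\exp(N)$, where $N$ is nilpotent, $S$ commutes with $N$, and the powers $S^j$ $(j\in\Zbb)$ are bounded.
By assumption there is a real vector $y$ in this subspace with $N^2y\neq0$ and $N^3y=0$.
For $x_m=y-\frac{m^2}{2}N^2y$, we have
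$$B^{\pm m}x_m=S^{\pm m}(y\pm mNy).$$
Thus $|B^{\pm m}x_m|=O(m)$, while $|x_m|$ grows like $m^2$.
For each $k\geq1$ we can therefore choose $m=m_k\geq1$ so that the open cone
$$\{x\in\Rbb^d\mid|x|>k^2\max(|B^mx|,|B^{-m}x|)\}$$
is nonempty.
It contains a nonzero integer vector $n_k$ together with all its positive multiples.
We put
$$u_k=e^{-|n_k|/k}\sum_{j=-m}^{m-1}\lambda^{-j}e_{B^jn_k}.$$
Then
$$g_k=u_k\circ A-\lambda u_k=e^{-|n_k|/k}\big(\lambda^{1-m}e_{B^mn_k}-\lambda^{1+m}e_{B^{-m}n_k}\big).$$
With a constant $C_k$ independent of $n_k$, we have
$$\|u_k\|_{0,k}\leq C_k(1+|n_k|)^ke^{-|n_k|/k},\qquad\|g_k\|_{k/2,0}\leq C_ke^{-|n_k|/(2k)}.$$
We replace $n_1,n_2,\ldots$ successively by large multiples.
In this way we arrange that both norms are at most $2^{-k}$, and that every frequency of $u_k$ is longer than every frequency of $u_1,\ldots,u_{k-1}$.

Now $u=\sum_ku_k$ is smooth, and $u\circ A-\lambda u=\sum_kg_k$ is entire.
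By ergodicity, $B^jn_k\neq\pm n_k$ for $j\neq0$.
Hence $\hat u(n_k)=e^{-|n_k|/k}$ and $\hat u(-n_k)=0$.
The coefficient of $e_{n_k}$ in $\re(\xi u)$ is therefore $e^{-|n_k|/k}\xi/2$.
Since $|n_k|\to\infty$, these coefficients do not decay exponentially.
\end{proof}

\begin{theorem}\label{thm:counter}
Suppose that $A$ has a neutral Jordan block of size at least three.
\begin{enumerate}
\item There is an analytic function on $\Tbb^d$, with sum zero over each periodic orbit, which is not of the form $u\circ A-u$ with $u$ analytic.
\item Suppose also that the characteristic polynomial of $A$ is not the cube of an irreducible polynomial over $\Qbb$.
Then there is an analytic map $\psi\colon\Tbb^d\to\Rbb^d$ such that, for every $\varepsilon\neq0$, the map $A+\varepsilon\psi$ is a volume-preserving analytic diffeomorphism which is smoothly, but not analytically, conjugate to $A$.
\end{enumerate}
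\end{theorem}
\begin{proof}
For (1), take $u$ as in Proposition \ref{prop:counter} with $\lambda=1$, and consider $\re(u\circ A-u)$.
By ergodicity, every continuous solution of the cohomological equation differs from $\re u$ by a constant.
Hence no solution is analytic.

Let us prove (2).
Let $P$ be the minimal polynomial over $\Qbb$ of the eigenvalue of the given block.
The $\Qbb[x]$-module $\Qbb^d$ defined by $A$ surjects onto $\Qbb[x]/(P^3)$, and the kernel is nonzero by the additional assumption.
This kernel defines an $A$-invariant subtorus $Y$ of positive dimension.
The induced automorphism $\bar A$ of $\Tbb^d/Y$ is ergodic and has a neutral block of size three.

Let $\xi$ be an eigenvector of $A$ in the complexified Lie algebra of $Y$, with eigenvalue $\lambda$.
We apply Proposition \ref{prop:counter} to $\bar A$ and $\lambda$, and regard the resulting function $u$ as a $Y$-invariant function on $\Tbb^d$.
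The map $v=\re(\xi u)$ is $Y$-invariant and takes values in the Lie algebra of $Y$.
Hence $h=\id+\varepsilon v$ is a volume-preserving smooth diffeomorphism with inverse $\id-\varepsilon v$.
We have
$$h\circ A\circ h^{-1}=A+\varepsilon\psi,\qquad\psi=v\circ A-Av=\re\big(\xi(u\circ A-\lambda u)\big).$$
The map $\psi$ is analytic, whereas $h$ is not.
Any other conjugacy is the composition of $h$ with a homeomorphism commuting with $A$.
Such a homeomorphism is affine because $A$ is ergodic \cite{AP65}.
Therefore no conjugacy is analytic.
\end{proof}

\begin{example}
The irreducible polynomial $P=x^4-x^3-x^2-x+1$ has two roots of modulus one, and none of its roots is a root of unity.
Let $A_k$ be the companion matrix of $P^k$.
Both (Q1) and (Q2) have a positive answer for $A_1$ and $A_2$.
The answer to (Q1) is negative for $A_3$ on $\Tbb^{12}$.
The answer to (Q2) is negative for the product of $A_3$ with a hyperbolic automorphism of $\Tbb^2$.
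\end{example}

\appendix
\section{Separate analyticity}
The following statement is known; see \cite{HM80} for more general results.
We include a short proof.

\begin{lemma}\label{lem:separate}
Let $Y_1,\ldots,Y_d$ be analytic vector fields which form a frame of an analytic manifold $X$.
Let $u$ be a smooth function such that $|Y_i^mu|\leq C^{m+1}m!$ on $X$ for all $i$ and $m$.
Then $u$ is analytic.
\end{lemma}
\begin{proof}
Fix a point $x_0$ and an index $i$, and choose analytic coordinates near $x_0$ in which $Y_i=\partial_1$.
By \cite[Theorem 1.4.2]{Hor90}, there are smooth functions $0\leq\chi_m\leq1$ with the following properties.
They are supported in a fixed compact subset of the chart, they equal $1$ on a fixed neighborhood of $x_0$, and $|\partial_1^k\chi_m|\leq(Cm)^k$ for $k\leq m$.
The Leibniz rule gives $|\partial_1^m(\chi_mu)|\leq C(Cm)^m$, and therefore
$$|\widehat{\chi_mu}(\xi)|\leq C\big(Cm/|\xi_1|\big)^m\qquad(\xi_1\neq0).$$
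By \cite[Definition 8.4.3]{Hor90}, the analytic wave front set of $u$ contains no covector $\xi$ at $x_0$ with $\xi(Y_i)\neq0$.
This set does not depend on the choice of analytic coordinates \cite[Theorem 8.5.1]{Hor90}.
Since the $Y_i$ form a frame, it is empty.
Hence $u$ is analytic by \cite[Theorem 8.4.5]{Hor90}.
\end{proof}

\end{document}
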